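\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\newcommand{\real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}
\newcommand{\Lbar}{\underline L}
\newcommand{\tp}{\tau_+}
\newcommand{\tm}{\tau_-}
\newcommand{\gog}{\mathfrak g}
\newcommand{\D}{\mathbf D}
\newcommand{\M}{\mathcal M}
\newcommand{\Mn}{\mathcal M_{\mathrm{null}}}
\newcommand{\En}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\Large \bf Gravitational Wave Memory \\ \vspace{3pt} from Slowly Decaying Cauchy Data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

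\vspace{0.4cm}

\noindent{\bf Abstract:}
Christodoulou's formula gives the memory of gravitational waves in terms of the radiated energy when the initial data are strongly asymptotically flat. We determine the memory for all small vacuum data that decay like $r^{-a}$ with $a>1/2$. It is the sum of Christodoulou's term and an explicit Radon transform of the data, with no further nonlinear contribution. This gives a necessary and sufficient condition for the memory to exist, and a closed formula for general $1/r$ tails. We also solve the inverse problem: every continuous symmetric trace-free tensor field on the sphere is exactly the memory of a vacuum spacetime, and the radiated energy can be made arbitrarily small. Finite nonzero memory of magnetic parity occurs already for time-symmetric data that decay like $1/r$.
\\ \\
{\small {\bf Mathematics Subject Classifications:} 35B40, 35Q76, 44A12, 83C05, 83C35.}

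\section{Introduction}
\label{intro}

A train of gravitational waves can leave freely falling test masses permanently displaced. Zel'dovich and Polnarev \cite{ZP} found this memory effect in linearized gravity. Christodoulou \cite{Chr} showed that in the nonlinear theory the energy of the waves produces memory of its own. His formula is Theorem 4 in the survey of Bieri, Garfinkle and Yau \cite{BGY}. For the Einstein vacuum equations $R_{\mu\nu}=0$ it rests on the analysis by Christodoulou and Klainerman \cite{CK} of initial data with
\begin{equation}\label{CKdata}
\bar g_{ij}=\Big(1+\frac{2M}{r}\Big)\delta_{ij}+o_4(r^{-3/2}),\qquad k_{ij}=o_3(r^{-5/2}).
\end{equation}

Finite energy requires much less decay. In this article we consider small vacuum data with
\begin{equation}\label{adata}
\bar g_{ij}=\delta_{ij}+O(r^{-a}),\qquad k_{ij}=O(r^{-1-a}),\qquad a>\tfrac12 ,
\end{equation}
and the corresponding bounds on derivatives. We assume no leading term, no parity condition and no maximality. Let $\Xi(u,\omega)$ be the radiative amplitude at retarded time $u$ in the direction $\omega\in S^2$. Put $\En=\int|\Xi|^2du$, so that $\En/8\pi$ is the energy radiated per unit solid angle. Our main result is that, as $u_1\to-\infty$ and $u_2\to+\infty$,
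\begin{equation}\label{main}
\int_{u_1}^{u_2}\Xi\,du=\int_{u_1}^{u_2}\Xi_0\,du+\Mn+o(1),
\end{equation}
where
\begin{align}
\Xi_0(u,\omega)&=\frac1{8\pi}\int_{y\cdot\omega=-u}\Pi_\omega\big(\pa_\omega^2\bar g-2\pa_\omega k\big)\,dS_y ,\label{Xi0}\\
\Mn(\omega)&=\frac1{4\pi}\int_{S^2}\frac{\Pi_\omega(n\otimes n)}{1-\omega\cdot n}\,\En(n)\,dn .\label{Mnull}
\end{align}
Here $\pa_\omega=\omega^i\pa_i$, and $\Pi_\omega$ restricts a tensor to the spatial plane orthogonal to $\omega$ and removes the trace. The term $\Mn$ is Christodoulou's. The term $\Xi_0$ is linear in the Cauchy data, and its integral vanishes for (\ref{CKdata}). In general both integrals in (\ref{main}) may diverge, but their difference always converges.

Section \ref{hist} discusses earlier work. In section \ref{cauchy} we solve the Cauchy problem in a gauge adapted to the data (\ref{adata}). Section \ref{rad} constructs $\Xi$ and relates it to the motion of test masses. Formula (\ref{main}) is proved in section \ref{mem}. In section \ref{inv} we construct spacetimes with prescribed memory, and section \ref{lim} records what is not covered.

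\section{History of the Problem}
\label{hist}

The integral form (\ref{Mnull}) of Christodoulou's effect appears in the work of Wiseman and Will \cite{WW} and Thorne \cite{Th}. Following Bieri and Garfinkle \cite{BG}, we call it the null memory and call the remainder the ordinary memory.

The closest earlier work on slow decay is due to Bieri. She studied memory for data decaying like $o(r^{-1/2})$ and for data with a general term of degree $-1$ in the metric \cite{B18,B22,B23}. In the first case she found memory of both parities growing with $|u|$. In these papers the ordinary memory is expressed through the behavior of curvature components on null infinity as $|u|\to\infty$. As far as we know, it has not been computed from the Cauchy data in the nonlinear theory, and the set of tensors that occur as memory has not been determined.

In linearized gravity, magnetic memory was obtained from incoming free waves by M\"adler and Winicour \cite{MW} and from a shell of matter by Satishchandran and Wald \cite{SW}. That the radiation field of a free wave is a Radon transform of its data is classical \cite{Fr}. Lindblad and Schlue \cite{LS} treated homogeneous data for scalar waves by means of the Funk transform. Vacuum initial data with prescribed asymptotics were constructed in \cite{BGIMW}.

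Global existence for small data of type (\ref{adata}) is not new. It is known for this and for slower decay by work of Bieri \cite{B10}, Shen \cite{Sh}, Luk, Oh and Warnick \cite{LOW}, and LeFloch and Ma \cite{LM}. Ionescu and Pausader \cite{IP} constructed the Bondi energy for $a$ very close to $1$. We need a specific estimate for the nonlinear part of the metric, and so we give a proof. Its energy method is that of Lindblad and Rodnianski \cite{LR}, with Lie derivatives used as in \cite{Li,LT}. The quadratic source concentrated near the light cone was analyzed by Lindblad \cite{Li} for data with a Schwarzschild leading term. Generalized wave coordinates that straighten the cones of that term were used in \cite{KL}. Comparison with the free wave having the same data, and coordinates adapted to the displaced cone, occur in \cite{LM}.

\section{The Cauchy Problem and Stability}
\label{cauchy}

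We first reduce the Einstein equations and choose the gauge. Then we prove global estimates.

\subsection{The Cauchy Problem}

Fix $a\in(\frac12,1)$. Faster decay is included by lowering $a$. Put
\[
\gamma=a-\tfrac12,\qquad \sigma=\tfrac1{20}\min\{\gamma,1-a\}.
\]
Implied constants depend only on $a$. Let $C^m_{-b}$ be the weighted H\"older space on $\real^3$, with exponent $1/2$, whose elements satisfy $|\pa^j\psi|\les(1+r)^{-b-j}$ for $j\le m$. An \emph{initial data set} $\D=(\bar g,k)$ is a solution on $\real^3$ of the constraints
\[
\bar R+(\operatorname{tr}k)^2-|k|^2=0,\qquad \nabla^ik_{ij}-\nabla_j\operatorname{tr}k=0 .
\]
We assume
\[
\|\D\|:=\|\bar g-\delta\|_{C^{30}_{-a}}+\|k\|_{C^{29}_{-1-a}}\le\eps .
\]

On $[0,\infty)\times\real^3$ let $\eta$ be the Minkowski metric and $\Box=-\pa_t^2+\Delta$. We write
\[
n=x/r,\quad u=t-r,\quad u_\mu=\pa_\mu u,\quad L=\pa_t+\pa_r,\quad \Lbar=\pa_t-\pa_r,
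\]
and $\tp=1+t+r$, $\tm=1+|u|$. Derivatives and norms of tensors refer to Cartesian components. For a symmetric tensor $p^{\mu\nu}$ put $p^{uu}=u_\mu u_\nu p^{\mu\nu}$, $(\dv p)^\nu=\pa_\mu p^{\mu\nu}$ and $\hat p=\Pi_np$. The projection $\Pi_n$ commutes with $\pa_t$ and $\pa_r$. The derivatives $\bpa_\mu$ tangent to the outgoing cones are defined by $\pa_\mu=-u_\mu\pa_r+\bpa_\mu$. Thus
\begin{equation}\label{divid}
\pa_r(u_\mu p^{\mu\nu})=\bpa_\mu p^{\mu\nu}-(\dv p)^\nu .
\end{equation}

Let $Z$ range over the translations, the Lorentz fields and $x^\mu\pa_\mu$. We denote by $p_I$ an iterated Lie derivative along $|I|$ of these fields and put $|p|_m=\sum_{|I|\le m}|p_I|$. These Lie derivatives commute with $\pa$ and $\dv$. We use the standard inequality
\begin{equation}\label{Zineq}
\tm|\pa p|+\tp|\bpa p|\les|p|_1 .
\end{equation}
In the region $\mathcal W=\{t\ge0,\ 2r\ge1+t\}$ we have $r\approx\tp$. There, bounds on the $Z$ derivatives of a function $\psi$ are equivalent to bounds on $\tp^i\tm^jL^i\pa_r^j\Omega^l\psi$, where $\Omega$ denotes rotations. Outside $\mathcal W$ and on its boundary, $\tm\approx\tp$.

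Our unknown is $h^{\mu\nu}=\gog^{\mu\nu}-\eta^{\mu\nu}$, where $\gog^{\mu\nu}=|\det g|^{1/2}g^{\mu\nu}$. Thus
\begin{equation}\label{gh}
g_{\mu\nu}=\eta_{\mu\nu}-h_{\mu\nu}+\tfrac12\eta_{\mu\nu}\operatorname{tr}_\eta h+O(h^2).
\end{equation}
The Landau--Lifshitz form of the Einstein tensor (\cite[\S96]{LL}, see also \cite{Bl}) is
\[
2|\det g|\,G^{\alpha\beta}=\gog^{\mu\nu}\pa_\mu\pa_\nu h^{\alpha\beta}-B^{\alpha\beta}-(\K_\gog\dv h)^{\alpha\beta},
\]
where $(\K_\gog X)^{\alpha\beta}=\gog^{\alpha\mu}\pa_\mu X^\beta+\gog^{\beta\mu}\pa_\mu X^\alpha-\pa_\mu(\gog^{\alpha\beta}X^\mu)$ and
\begin{align*}
B^{\alpha\beta}={}&\pa_\mu h^{\alpha\nu}\pa_\nu h^{\beta\mu}
+\tfrac12g^{\alpha\beta}g_{\mu\nu}\pa_\lambda h^{\mu\kappa}\pa_\kappa h^{\nu\lambda}
-2g_{\nu\kappa}g^{\mu(\alpha}\pa_\lambda h^{\beta)\kappa}\pa_\mu h^{\nu\lambda}
+g_{\mu\nu}g^{\lambda\kappa}\pa_\lambda h^{\alpha\mu}\pa_\kappa h^{\beta\nu}\\
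&+\tfrac18(2g^{\alpha\mu}g^{\beta\nu}-g^{\alpha\beta}g^{\mu\nu})(2g_{\lambda\kappa}g_{\rho\pi}-g_{\kappa\rho}g_{\lambda\pi})\pa_\mu h^{\lambda\pi}\pa_\nu h^{\kappa\rho}.
\end{align*}
For a vector field $f$ that vanishes for $t\le1$, to be chosen below, we solve
\begin{equation}\label{red}
\gog^{\mu\nu}\pa_\mu\pa_\nu h=B+\K_\gog f .
\end{equation}
At $t=0$ we take $g=-dt^2+\bar g$ and $\pa_tg_{ij}=2k_{ij}$, and we choose $\pa_tg_{0\nu}$ so that $\dv h=0$. As usual, the constraints give $\pa_t\dv h=0$ at $t=0$, and the Bianchi identity gives a homogeneous linear wave equation for $\dv h-f$. Hence $\dv h=f$, and $g$ is a vacuum metric.

We need the following facts about the flat wave equation.

\begin{Lem}\label{flat}
(i) Let $\Box\psi=0$ and $|\pa^j\psi|\le(1+r)^{-b-j}$ at $t=0$ for $j\le m+1$. Then $|\psi|_m\les\tp^{-b}$ if $0<b<1$. If $b>1$, then $|\psi|_m\les\tp^{-1}\tm^{1-b}$ and
\begin{equation}\label{radon}
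\lim_{\rho\to\infty}\rho\,\psi(s+\rho,\rho\omega)=\frac1{4\pi}\int_{y\cdot\omega=-s}(\pa_t\psi-\pa_\omega\psi)(0,y)\,dS_y .
\end{equation}
(ii) Let $\Box\psi=S$ with zero data. Then
\begin{equation}\label{duh}
\rho\,\psi(s+\rho,\rho\omega)=-\frac1{4\pi}\iint_{\substack{t\ge0\\ |t-s|\le r\le s+2\rho-t}}\int_0^{2\pi}r\,S(t,rn)\,d\vartheta\,dr\,dt ,
\end{equation}
where $n$ has azimuth $\vartheta$ about $\omega$ and
\begin{equation}\label{angle}
\omega\cdot n=\frac{t-s}{r}+\frac{r^2-(t-s)^2}{2\rho r}.
\end{equation}
If $|S|\le\tp^{-2-c}\tm^{-1}$, the integral is $\les\int_{|s|}^{s+2\rho}(1+v)^{-1-c}\log(2+v)\,dv$.
\end{Lem}

\begin{proof}
(i) Each $\psi_I$ is a free wave with data of the same decay, so we may take $m=0$. Kirchhoff's formula at $x=\rho\omega$ reads
\[
\psi(t,x)=\frac1{4\pi t}\int_{|y-x|=t}\Big(\pa_t\psi+\frac{y-x}{t}\cdot\nabla\psi+\frac\psi t\Big)(0,y)\,dS_y ,\qquad dS_y=\frac t\rho\,|y|\,d|y|\,d\vartheta .
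\]
If $t\ge\tp/4$, the integrand is $O((1+|y|)^{-1-b})$, and so $|\psi|\les\rho^{-1}\int_{|t-\rho|}^{t+\rho}(1+v)^{-b}dv$. Otherwise $1+|y|\approx\tp\approx\tm$ on the sphere. The bounds follow, and dominated convergence gives (\ref{radon}).

(ii) In the retarded integral use the variables $r=|y|$, $t=s+\rho-|y-\rho\omega|$ and $\vartheta$. Then $dy/|y-\rho\omega|=\rho^{-1}r\,dr\,dt\,d\vartheta$, and (\ref{angle}) is the law of cosines. On the domain of integration $|s|\le t+r\le s+2\rho$. For the last bound integrate first in $t-r$.
\end{proof}

Let $\phi$ be the free wave with the same Cauchy data as $h$. Since $f$ vanishes near $t=0$, equation (\ref{red}) gives
\begin{equation}\label{init}
|\pa^jh|\les\eps(1+r)^{-a-j},\qquad|\pa^j(h-\phi)|\les\eps^2(1+r)^{-2a-j}\qquad(t=0,\ j\le30).
\end{equation}
The free wave $e=-\dv\phi$ equals $\dv(h-\phi)$ near $t=0$. Lemma \ref{flat} therefore yields
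\begin{equation}\label{phi}
|\phi|_{25}\les\eps\tp^{-a},\qquad|\pa\phi|_{25}\les\eps\tp^{-1}\tm^{-a},\qquad|e|_{25}\les\eps^2\tp^{-1}\tm^{-2a}.
\end{equation}

The component $\phi^{uu}$ would displace the light cones by as much as $t^{1-a}$. We cancel it on the hypersurface $\mathcal C=\{r=t+\sqrt t\}$. For $t\ge1$ put
\[
\Phi(t,n)=\phi^{uu}\big(t,(t+\sqrt t)n\big).
\]
On $\mathcal C$ we have $\tm\approx\sqrt t$, and the derivative in $t$ along $\mathcal C$ is $L+\frac1{2\sqrt t}\pa_r$. So (\ref{phi}) gives $|\pa_t^i\Omega^l\Phi|\les\eps t^{-a-i}$. Fix a smooth $\chi_1(t)$ equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Fix $\chi_2\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,2]$. Define
\[
\xi=\tfrac12\chi_1(t)\chi_2(r/t)\Big(\int_1^t\Phi(t',n)\,dt'\Big)\pa_t,\qquad f=\Box\xi,\qquad h^0=\phi+\K_\eta\xi,\qquad w=h-h^0 .
\]
Then $|\pa^j\xi|\les\eps\tp^{1-a-j}$ for $j\le25$, and hence
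\begin{equation}\label{h0}
|h^0|_{20}\les\eps\tp^{-a},\qquad|\pa h^0|_{20}\les\eps\tp^{-1}\tm^{-a},\qquad|f|_{20}+\tp|\pa f|_{20}\les\eps\tp^{-1-a}.
\end{equation}
We have $\Box h^0=\K_\eta f$ and $\dv\K_\eta\xi=f$. Therefore $w$ has zero Cauchy data and satisfies
\begin{equation}\label{weq}
\Box w=-h^{\mu\nu}\pa_\mu\pa_\nu h+B+(\K_\gog-\K_\eta)f,\qquad \dv w=e .
\end{equation}

The next two lemmas apply on any time interval on which the solution exists, $|h|_6$ is small, and the $w_I$ tend to zero at spatial infinity. Put
\[
Y_I(t,rn)=\int_r^\infty|\bpa w_I|(t,r'n)\,dr'.
\]

\begin{Lem}\label{cone}
For $|I|\le12$ we have $|h_I^{uu}|\les\eps\tp^{-1-\gamma}+\eps\tm\tp^{-1-a}+Y_I$.
\end{Lem}

\begin{proof}
Applying (\ref{divid}) to $w_I$ and integrating from infinity, we find
\begin{equation}\label{wuu}
|w_I^{uu}|\les Y_I+\int_r^\infty|e_I|\,dr'\les Y_I+\eps\tp^{-1-\gamma}\qquad\text{if } r\ge t+\sqrt t\ \text{ or }\ t\le2,
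\end{equation}
because $\tm^2\gtrsim\tp$ there. If $t\le2$ or $r\ge2t$, then $\tm\approx\tp$, and the lemma follows from (\ref{h0}) and (\ref{wuu}).

Let $t\ge2$. For $t/2\le r\le2t$ we have $(\K_\eta\xi)^{uu}=-2L\xi^0=-\Phi(t,n)$. So $(h^0)^{uu}$ vanishes on $\mathcal C$, and $\pa_r(h^0)^{uu}=u_\nu\bpa_\mu\phi^{\mu\nu}+u_\nu e^\nu$. On $\mathcal C$ the last expression and its $Z$ derivatives are $O(\eps t^{-1-a})$, by (\ref{phi}). Near $\mathcal C$ the fields $Z$ are generated by $\sqrt t\,\pa_r$ and by the fields $tL+\frac12\sqrt t\,\pa_r$ and $\Omega$, which are tangent to $\mathcal C$. Hence on $\mathcal C$ all $Z$ derivatives of $(h^0)^{uu}$ of order at most $12$ are $O(\eps t^{-1/2-a})=O(\eps t^{-1-\gamma})$.

To pass to Lie derivatives we use $(\mathcal L_Zp)^{uu}=Z(p^{uu})-2p(d(Zu),du)$. The function $Zu$ is one of $0,1,-n_i,u,-n_iu$. By induction, in $\mathcal W$,
\[
|p_I^{uu}|\les|p^{uu}|_{|I|}+\tm\tp^{-1}|p|_{|I|}.
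\]
Thus $|(h^0_I)^{uu}|\les\eps t^{-1-\gamma}$ on $\mathcal C$. Outside $\mathcal C$, (\ref{divid}) gives $|\pa_r(h_I^0)^{uu}|\les\eps\tp^{-1-a}$. Together with (\ref{wuu}) this proves the lemma for $t+\sqrt t\le r\le2t$. For $r<t+\sqrt t$ we use $\dv h_I=f_I$, which gives $|\pa_rh_I^{uu}|\les\eps\tp^{-1-a}+|\bpa w_I|$. We integrate this inward from $\mathcal C$, over a distance of at most $\tm+\sqrt t$.
\end{proof}

We now introduce the good and the bad factors
\[
\G_J=\tm^{-1}|h_J^{uu}|+\tp^{-1}|h_J|+|\bpa h_J|+|f_J|,\qquad \B_K=\eps\tp^{-1}\tm^{-a}+|\pa w_K| .
\]
By (\ref{h0}) and Lemma \ref{cone}, $|\pa h_K|+\tp|\pa f_K|\les\B_K$ and
\begin{equation}\label{Gsplit}
\G_J\les\big(\eps\tp^{-1-a}+\eps\tp^{-1-\gamma}\tm^{-1}\big)+\big(\tm^{-1}Y_J+\tp^{-1}|w_J|+|\bpa w_J|\big).
\end{equation}

\begin{Lem}\label{struct}
For $|I|\le12$ there are constants $c^I_{JK}$ such that
\[
\Box w_I=\sum_{|J|+|K|\le|I|}c^I_{JK}\,(\pa_r\hat h_J\cdot\pa_r\hat h_K)\,L\otimes L+R_I ,
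\]
\begin{equation}\label{RI}
|R_I|\les\sum_{\substack{|J|+|K|\le|I|+1\\|J|\le|I|}}\G_J\B_K+\sum_{|J|+|K|+|K'|\le|I|}|h_J|\,\B_K\B_{K'} .
\end{equation}
For $|I|=0$ the constant is $1/2$. The tensor $R_I+h^{\mu\nu}\pa_\mu\pa_\nu w_I$ satisfies (\ref{RI}) with the terms $|\pa w_K|$, $|K|=|I|+1$, omitted.
\end{Lem}

\begin{proof}
Let $B_2$ be the bilinear form obtained from $B$ by replacing $g$ with $\eta$. We have $\mathcal L_Z\eta=c_Z\eta$ and $\Box\mathcal L_Z=(\mathcal L_Z+c_Z)\Box$ with constants $c_Z$. By (\ref{weq}) and the Leibniz rule, $\Box w_I$ is a combination of terms
\[
h_J^{\mu\nu}\pa_\mu\pa_\nu h_K,\qquad B_2(\pa h_J,\pa h_K),\qquad h_J\,\pa f_K,\qquad f_J\,\pa h_K\qquad(|J|+|K|\le|I|)
\]
and of terms of at least cubic order, which are bounded by the second sum in (\ref{RI}). The terms containing $f$ are $O(\G_J\B_K)$. For the first type, the definition of $\bpa$ and (\ref{Zineq}) give
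\[
|h_J^{\mu\nu}\pa_\mu\pa_\nu p|\les|h_J^{uu}||\pa^2p|+|h_J||\bpa\pa p|\les\G_J|\pa p|_1 .
\]
The only such term with $|K|=|I|$ is $-h^{\mu\nu}\pa_\mu\pa_\nu(h^0_I+w_I)$, which accounts for the last assertion.

It remains to treat $B_2$. By (\ref{divid}) we can change the components $0\nu$ of $\pa_rh_J$ by $O(\G_J)$ to obtain a symmetric tensor $P_J$ with
\begin{equation}\label{P}
\pa_\mu h_J=-u_\mu P_J+O(\G_J),\qquad u_\mu P_J^{\mu\nu}=0,\qquad \hat P_J=\pa_r\hat h_J .
\end{equation}
Insert $-u_\mu P_J$ and $-u_\mu P_K$ into $B_2$. Every term in which a derivative index is contracted with an index of $P$ or with the other derivative index vanishes. What remains is
\[
\tfrac14\big(2P_J^{\mu\nu}P_{K\mu\nu}-\operatorname{tr}_\eta P_J\operatorname{tr}_\eta P_K\big)L\otimes L=\tfrac12(\hat P_J\cdot\hat P_K)\,L\otimes L .
\]
The equality holds because $P_J$ and $P_K$ are built from $L$ and from vectors tangent to the spheres.
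\end{proof}

\subsection{Stability}

\begin{The}\label{stab}
There is $\eps_0=\eps_0(a)>0$ such that for $\eps\le\eps_0$ the vacuum metric $g$ exists on $[0,\infty)\times\real^3$. It satisfies
\begin{equation}\label{final}
|h|_7\les\eps\tp^{-a},\qquad|\pa h|_6\les\eps\tp^{-1+4\sigma}\tm^{-a},\qquad|h^{uu}|\les\eps\tm\tp^{-1-3\gamma/4},
\end{equation}
and
\begin{equation}\label{source}
\Box w=\tfrac12|\pa_r\hat h|^2L\otimes L+R,\qquad|R|\les\eps^2\tp^{-2-3\gamma/4}\tm^{-1}.
\end{equation}
\end{The}

\begin{proof}
Let $W=1+\tm^{2a}$ for $r\ge t$ and $W=1+\tm^{-1/2}$ for $r\le t$. Its derivative $W'=\pa_rW$ satisfies $W\tm^{-3/2}\les W'\les W\tm^{-1}$. Put
\[
E(t)=\sum_{|I|\le12}\int W|\pa w_I|^2dx,\qquad Q(t)=\sum_{|I|\le12}\int W'|\bpa w_I|^2dx .
\]
By (\ref{init}) and $a>1/2$ we have $E(0)\les\eps^4$. The standard local theory gives a solution for which $E$ is finite and continuous and the $w_I$ tend to zero at spatial infinity. It continues as long as $E$ is bounded and $h$ is small. It therefore suffices to improve the assumption
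\begin{equation}\label{boot}
E(t)\le\eps^2(1+t)^{2\sigma}\qquad(0\le t\le T).
\end{equation}

\emph{Step 1: Pointwise bounds.} The weighted Klainerman--Sobolev inequality of \cite{LR} states that
\[
\tp\tm^{1/2}W^{1/2}|\psi(t,x)|\les\sum_{|I|\le3}\|W^{1/2}\psi_I(t,\cdot)\|_{L^2}.
\]
We apply it to $\pa w$, integrate in $r$ from infinity, and use (\ref{Zineq}). This gives
\begin{equation}\label{weak}
\tm|\pa w|_9+|w|_9+\tp\sum_{|J|\le8}|\bpa w_J|\les\eps\tp^{-1+\sigma}\cdot\begin{cases}\tm^{-\gamma},&r\ge t,\\ \tm^{1/2},&r\le t.\end{cases}
\end{equation}
For $|J|\le8$ it follows that $Y_J\les\eps\tp^{-1-\gamma+\sigma}$ if $r\ge t$. If $r\le t$ there is the additional term $\eps\tp^{-2+\sigma}\tm^{3/2}$. Hence, for $|J|\le8$,
\begin{equation}\label{low}
|h_J|\les\eps\tp^{-1/2+\sigma},\qquad\B_J\les\eps\tp^{-1+\sigma}\tm^{-1/2},\qquad\G_J\les\eps\tp^{-1-\gamma+\sigma}\tm^{\gamma-1/2},
\end{equation}
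where the last bound holds for the right hand side of (\ref{Gsplit}) as well. Moreover $|h|^2\les\eps^2\tm\tp^{-1}$. Lemma \ref{struct} now gives
\begin{equation}\label{lowR}
|R_I|\les\eps^2\tp^{-2-\gamma+3\sigma}\tm^{\gamma-1},\qquad|\Box w_I|\les\eps^2\tp^{-2+3\sigma}\tm^{-1}\qquad(|I|\le7).
\end{equation}

\emph{Step 2: The radiative components.} We apply $\Pi_n$ to the identity $L\Lbar(rp)=r^{-1}\Delta_{S^2}p-r\Box p$ with $p=h_I$. Since $\Pi_n(L\otimes L)=0$, we obtain in $\mathcal W$
\begin{equation}\label{transport}
|L\Lbar(r\hat h_I)|\les\tp^{-1}|h|_{|I|+2}+\eps\tp^{-1-a}+\tp|R_I| ,\qquad \Lbar(r\hat h_I)=-2r\pa_r\hat h_I+O(|h|_{|I|+1}).
\end{equation}
For $|I|\le7$ the first right hand side is $O(\eps\tp^{-1-\gamma+3\sigma})$, which is integrable along the rays of $L$. On the boundary of $\mathcal W$ and outside $\mathcal W$ we have $\tp|\pa h_I|\les\eps$ by (\ref{low}). Therefore
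\begin{equation}\label{sharp}
|\pa_r\hat h_I|+|\pa_r\hat w_I|\les\eps\tp^{-1}\qquad(|I|\le7).
\end{equation}

\emph{Step 3: The energy.} For $|I|\le12$ let $F_I=\gog^{\mu\nu}\pa_\mu\pa_\nu w_I$. In Lemma \ref{struct} we split every factor into an explicit part and a part containing $w$, using (\ref{h0}) and (\ref{Gsplit}). Products of explicit parts are $O(\eps^2\tp^{-2}\tm^{-2a})$. In any other product we keep the $w$ factor of highest order. The remaining factors are explicit or have order at most $6$, so they obey (\ref{low}) and (\ref{sharp}). The result is
\begin{equation}\label{FI}
|F_I|\les\frac{\eps^2}{\tp^{2}\tm^{2a}}+\frac\eps\tp\Big(|\pa w|_{12}+\frac{|w|_{12}}\tm\Big)+\frac{\eps}{\tp^{1-\sigma}\tm^{1/2}}\sum_{|J|\le12}\Big(|\bpa w_J|+\frac{Y_J}\tm\Big).
\end{equation}

For $0\le b\le3\sigma$, $\psi\ge0$ and $Y=\int_r^\infty\psi\,dr'$ we have the Hardy inequality
\begin{equation}\label{hardy}
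\int W\tm^{-b-2}Y^2dx\les\int W\tm^{-b}\psi^2dx .
\end{equation}
To prove it, let $m=r^2\tm^{2\gamma-b}$ for $r\ge t$ and $m=r^2\tm^{-1-b}$ for $r\le t$. Then $\pa_rm\gtrsim m/\tm\approx r^2W\tm^{-b-2}$. For compactly supported $\psi$ we have $\int\pa_rm\,Y^2dr=2\int mY\psi\,dr$, and the Cauchy--Schwarz inequality gives (\ref{hardy}). The general case follows by monotone convergence.

We use (\ref{hardy}) with $b=0$ for $w_J$ and with $b=3\sigma$ for $Y_J$. We also use
\[
(1+t)^{-1+2\sigma}W\tm^{-3\sigma}\les\Big(\frac W{1+t}\Big)^{1-2\sigma}(W')^{2\sigma}\le\frac W{1+t}+W'.
\]
If $F$ denotes the right hand side of (\ref{FI}), it follows that
\[
(1+t)\int WF^2dx\les\frac{\eps^4+\eps^2E}{1+t}+\eps^2Q,
\qquad\text{so}\qquad
\int WF\,|\pa w_I|\,dx\les\frac{\eps^3+\eps E}{1+t}+\eps Q .
\]

Let $\psi$ be a component of $w_I$, and let $\mathcal J^\mu=\gog^{\mu\nu}\pa_\nu\psi\,\pa_t\psi-\frac12\delta^\mu_0\gog^{\alpha\beta}\pa_\alpha\psi\,\pa_\beta\psi$. Then $-\mathcal J^0\approx|\pa\psi|^2$, and
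\begin{align*}
\pa_\mu(W\mathcal J^\mu)={}&\tfrac12W'|\bpa\psi|^2+W'\,O\big(|h^{uu}||\pa\psi|^2+|h||\bpa\psi||\pa\psi|\big)\\
&+W\big(F_I\,\pa_t\psi+f^\nu\pa_\nu\psi\,\pa_t\psi-\tfrac12\pa_th^{\alpha\beta}\pa_\alpha\psi\,\pa_\beta\psi\big).
\end{align*}
Since $|h^{uu}|\les\eps\tm/\tp$ and $|h|^2\les\eps^2\tm/\tp$, the error in the first line is $\les\eps W'|\bpa\psi|^2+\eps\tp^{-1}W|\pa\psi|^2$. By (\ref{P}), $|\pa_th^{\alpha\beta}\pa_\alpha\psi\,\pa_\beta\psi|\les\G_\emptyset|\pa\psi|^2+\B_\emptyset|\bpa\psi||\pa\psi|$. So the second line is $\les WF|\pa\psi|$. Integrating and summing, we get
\[
E(t)+\int_0^tQ\,dt'\les\eps^4+\int_0^t\Big(\eps Q+\frac{\eps^3+\eps E}{1+t'}\Big)dt'.
\]
For small $\eps$ we absorb $Q$ and insert (\ref{boot}), which gives $E(t)\les\eps^3(1+t)^{2\sigma}$. This improves (\ref{boot}). The solution is global, and all the bounds above hold for $t\ge0$.

\emph{Step 4: Improved decay.} We apply Lemma \ref{flat} to $w_I$, with the data (\ref{init}) and the source (\ref{lowR}). This gives $|w|_7\les\eps^2\tp^{-1+4\sigma}$. The first two bounds in (\ref{final}) follow from this, (\ref{Zineq}) and (\ref{h0}). In $Y_J$ we use the new bound for $r\le t$ and (\ref{weak}) for $r\ge t$. For $|J|\le6$ we find
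\begin{equation}\label{GB}
\G_J\les\eps\tp^{-1-a}+\eps\tp^{-1-\gamma+\sigma}\tm^{-1},\qquad\B_J\les\eps\tp^{-1+4\sigma}\tm^{-a}.
\end{equation}
This contains the third bound in (\ref{final}). Finally (\ref{source}) follows from (\ref{RI}), because $\tp^{-a}\tm^{-a}\le\tp^{-2\gamma}\tm^{-1}$ and $5\sigma\le\gamma/4$.
\end{proof}

\section{Radiative Spacetimes and Null Infinity}
\label{rad}

By (\ref{final}), $g^{-1}(du,du)$ is integrable along outgoing rays, and $u$ serves as retarded time. It increases towards the future, opposite to the convention of \cite{CK}.

\begin{The}\label{news}
Let $\|\D\|\le\eps\le\eps_0$.

(i) The limit $\Xi(u,n)=\frac12\lim_{r\to\infty}r\,\pa_t\hat g(u+r,rn)$ exists and is continuous, and $|\Xi|\les\eps(1+|u|)^{-a}$.

(ii) The map $\D\mapsto\En=\int_\real|\Xi|^2du\in C^0(S^2)$ is continuous.

(iii) Consider the freely falling observer who starts at $r\omega$, normal to the initial slice, and carries the coordinate frame along by parallel transport. Let $r\to\infty$ while $u$ ranges over a bounded interval. Then $u$ tends to the observer's proper time up to a constant, and the observed tidal field is
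\[
R_{0i0j}=-r^{-1}\pa_u\Xi_{ij}(u,\omega)+o(r^{-1}).
\]
\end{The}

\begin{proof}
(i) Insert (\ref{final}) and (\ref{source}) into (\ref{transport}) with $|I|=0$, and integrate to infinity along $L$. This shows that $r\pa_r\hat h$ has a continuous limit $2\Xi$, with
\begin{equation}\label{rate}
|r\pa_r\hat h-2\Xi(u,n)|\les\eps\tp^{-a}+\eps\tp^{-3\gamma/4}\tm^{-1}\qquad\text{in }\mathcal W .
\end{equation}
By (\ref{gh}) and (\ref{final}), $r\pa_t\hat g$ and $-r\pa_t\hat h$ have the same limit. On the boundary of $\mathcal W$ we have $r|\pa h|\les|h|_1\les\eps\tm^{-a}$. Evaluating (\ref{rate}) there gives the bound on $\Xi$.

(ii) If $\D_j\to\D$, the gauge sources $f_j$ converge locally. The solutions are bounded in $C^7$, so by compactness and uniqueness for (\ref{red}) they converge locally in $C^2$. The bound (\ref{rate}) is uniform in $j$. Hence $\Xi_j\to\Xi$ locally uniformly. Since $2a>1$, the bound in (i) gives $\En_j\to\En$ uniformly.

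(iii) By (\ref{transport}) for $\pa_th$, the tensor $r\pa_t^2\hat h$ converges locally uniformly to $-2\pa_u\Xi$. For bounded $u$, (\ref{P}) and (\ref{GB}) give $\pa_\mu\pa_\nu h=u_\mu u_\nu P+o(r^{-1})$, where $u_\mu P^{\mu\nu}=0$ and $\hat P=\pa_t^2\hat h$. The nonlinear terms in the curvature are $o(r^{-1})$ by (\ref{final}). The tensor $-P+\frac12\eta\operatorname{tr}_\eta P$ differs from $-\hat P$ by a term $du\otimes X+X\otimes du$, and such a term drops out of the linearized curvature. So all curvature components are $O(r^{-1})$, and $R_{0i0j}=\frac12\hat P_{ij}+o(r^{-1})$ in the coordinate frame.

Along a curve of coordinate speed at most $1/2$ from $(0,r\omega)$ to a bounded value of $u$, (\ref{final}) gives $\int|\pa g|\,dt\les r^{-a+4\sigma}$, which tends to zero. By a continuity argument the observer's velocity and frame differ from $\pa_t$ and $\pa_\mu$ by $o(1)$, and the position is $r(\omega+o(1))$. The claim follows.
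\end{proof}

Part (iii) and the decay of $\Xi$ characterize $\Xi$ independently of the gauge, up to the origin of $u$ in each direction. The Jacobi equation shows that a separation $x$ of test masses, comoving in the far past, changes between $u_1$ and $u_2$ by $r^{-1}(\int_{u_1}^{u_2}\Xi\,du)\,x$ to leading order. We say that the \emph{memory exists} if
\[
\M=\lim_{u_1\to-\infty,\ u_2\to+\infty}\int_{u_1}^{u_2}\Xi\,du
\]
exists uniformly on $S^2$. Up to sign conventions, $\M$ is the tensor $\Sigma^+-\Sigma^-$ in the displacement formula of \cite{BGY}.

\section{Ordinary and Null Memory}
\label{mem}

The plane integral (\ref{Xi0}) converges absolutely, since its integrand is $O(r^{-2-a})$. The kernel in (\ref{Mnull}) is bounded, since
\begin{equation}\label{kernel}
|\Pi_\omega(n\otimes n)|\le2(1-\omega\cdot n).
\end{equation}

\begin{The}\label{memory}
Let $\|\D\|\le\eps\le\eps_0$. For all $u_1<0<u_2$, uniformly on $S^2$,
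\[
\Big|\int_{u_1}^{u_2}(\Xi-\Xi_0)\,du-\Mn\Big|\les\eps^2\big((1+|u_1|)^{-\gamma/2}+(1+u_2)^{-\gamma/2}\big).
\]
In particular, the memory exists if and only if the improper integral $\int_\real\Xi_0\,du$ converges uniformly. In that case $\M=\int_\real\Xi_0\,du+\Mn$.
\end{The}

\begin{proof}
We have $\Xi=-\frac12\lim r\pa_t\hat h$ and $h=\K_\eta\xi+\phi+w$. The first term does not contribute, because $\pa^2\xi=O(\tp^{-1-a})$.

\emph{The free wave.} We apply (\ref{radon}) to $\pa_t\phi$. On the plane, $\pa_t^2\phi=\Delta\phi$ has the same integral as $\pa_\omega^2\phi$. Hence
\[
\lim_{r\to\infty}r\,\pa_t\hat\phi(u+r,r\omega)=\frac1{4\pi}\int_{y\cdot\omega=-u}\pa_\omega\Pi_\omega(\pa_\omega h-\pa_th)(0,y)\,dS_y .
\]
By (\ref{gh}), at $t=0$ we have $\Pi_\omega(\pa_\omega h-\pa_th)=\Pi_\omega(2k-\pa_\omega\bar g)+q$, where $|\pa^jq|\les\eps^2(1+r)^{-1-2a-j}$. So the contribution of $\phi$ to $\Xi$ is
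\[
\Xi_0+\frac1{8\pi}\,\pa_u\int_{y\cdot\omega=-u}q\,dS_y .
\]
The last integral is $O(\eps^2(1+|u|)^{-2\gamma})$. After integration from $u_1$ to $u_2$ it gives an admissible error.

\emph{The nonlinear part.} Combining (\ref{source}) with (\ref{rate}), and using $|\pa h|\les\eps\tp^{-1-a}$ outside $\mathcal W$, we obtain
\begin{equation}\label{S}
S:=\Box w=\frac{2|\Xi(u,n)|^2}{r^2}\,\mathbf 1_{\mathcal W}\,L\otimes L+O\big(\eps^2\tp^{-2-3\gamma/4}\tm^{-1}\big).
\end{equation}
Fix $s$ and $\omega$, and apply (\ref{duh}) to $\Pi_\omega w$. On the domain of integration we have $u\le s$ and $r\ge(s-u)/2$. Also $1-\omega\cdot n\le(s-u)/r$ by (\ref{angle}). By (\ref{kernel}) the integrand is bounded, independently of $\rho$, by a constant times
\[
\frac{s-u}{r^2}\,\tm^{-2a}+\tp^{-1-3\gamma/4}\tm^{-1}.
\]
The first term is integrable because $\int_{(s-u)/2}^\infty(s-u)r^{-2}dr=2$ and $2a>1$. The second has integral $O((1+|s|)^{-\gamma/2})$ by Lemma \ref{flat}(ii). Since $S$ is continuous, dominated convergence shows that the limit
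\[
\Sigma_w(s,\omega):=-\tfrac12\lim_{\rho\to\infty}\rho\,\Pi_\omega w(s+\rho,\rho\omega)=\frac1{8\pi}\iint_{t\ge0,\ r\ge|t-s|}\int_0^{2\pi}r\,\Pi_\omega S(t,rn)\,d\vartheta\,dr\,dt
\]
exists, where now $1-\omega\cdot n=(s-u)/r$. In the variables $(u,n)$ we have $r^{-1}d\vartheta\,dr\,dt=(1-\omega\cdot n)^{-1}dn\,du$. So (\ref{S}) gives
\[
\Sigma_w(s,\omega)=\frac1{4\pi}\int_{S^2}\frac{\Pi_\omega(n\otimes n)}{1-\omega\cdot n}\int_{A(s,n)}|\Xi(u,n)|^2du\,dn+O\big(\eps^2(1+|s|)^{-\gamma/2}\big).
\]
Here $A(s,n)$ is the set of $u<s$ for which $r=(s-u)/(1-\omega\cdot n)$ satisfies $r\ge\max\{-u,1+u\}$. This is the condition that the point lies in $\mathcal W$.

If $s\ge8$ and $|u|\le s/4$, then $r\ge3s/8\ge1+|u|$. So $A(s,n)\supset[-s/4,s/4]$ for $s\ge8$, whereas $A(s,n)\subset(-\infty,s)$ always. Since $\int_{|u|\ge U}|\Xi|^2du\les\eps^2(1+U)^{-2\gamma}$, we conclude that
\[
\Sigma_w(s,\cdot)=\mathbf 1_{s>0}\,\Mn+O\big(\eps^2(1+|s|)^{-\gamma/2}\big).
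\]
Finally, $r\pa_t\hat w$ is bounded by (\ref{sharp}) and (\ref{weak}). We may therefore integrate it in $u$ at fixed $r$ and pass to the limit. The contribution of $w$ to $\int_{u_1}^{u_2}\Xi\,du$ is thus $\Sigma_w(u_2,\cdot)-\Sigma_w(u_1,\cdot)$.
\end{proof}

Let us compare this with the formulation in \cite{BGY}. A symmetric trace-free tensor field on $S^2$ is the sum of an \emph{electric} part $\hat\nabla^2\alpha$ and a \emph{magnetic} part ${}^*\hat\nabla^2\beta$, where $\hat\nabla^2$ is the trace-free Hessian. With $z=\omega\cdot n$, the kernel in (\ref{Mnull}) is $\hat\nabla^2_\omega\Gamma$ for $\Gamma=(1-z)\log(1-z)$. So $\Mn$ is purely electric. On $S^2$ we have
\[
\dv\hat\nabla^2=\tfrac12\nabla(\Delta+2),\qquad(\Delta+2)\Gamma=2\log(1-z)+1+3z,\qquad\Delta\log(1-z)=4\pi\delta_n-1 .
\]
It follows that
\[
\dv\Mn=\nabla\psi,\qquad\Delta\psi=\En-\En_{[0]}-\En_{[1]},
\]
where $\En_{[l]}$ is the projection to spherical harmonics of degree $l$. These are Christodoulou's equations. In \cite[Theorem 4]{BGY} they are written without $\En_{[1]}$, the radiated momentum, which must vanish for that version to be solvable.

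For $1/r$ tails the ordinary memory can be computed in closed form.

\begin{Cor}\label{tails}
Suppose in addition that, for some $\beta>0$,
\[
\pa\bar g=\pa\bar g^{(1)}+O(r^{-2-\beta}),\qquad k=k^{(2)}+O(r^{-2-\beta}),
\]
where $\bar g^{(1)}$ and $k^{(2)}$ are smooth and homogeneous of degree $-1$ and $-2$. Put $\Theta_\omega=\Pi_\omega(2k^{(2)}-\pa_\omega\bar g^{(1)})$. Then, as $u_1\to-\infty$ and $u_2\to+\infty$,
\[
\int_{u_1}^{u_2}\Xi\,du=\Mn-\frac1{8\pi}\,\mathrm{p.v.}\!\int_{S^2}\frac{\Theta_\omega(n)}{\omega\cdot n}\,dn+\frac1{8\pi}\log\frac{|u_1|}{u_2}\oint_{n\perp\omega}\Theta_\omega(n)\,d\vartheta+o(1).
\]
The memory exists if and only if the great circle integral vanishes for every $\omega$.
\end{Cor}

\begin{proof}
Let $D_u$ be the disk of radius $\Lambda$ centered at $-u\omega$ in the plane $y\cdot\omega=-u$. By (\ref{Xi0}),
\[
\int_{u_1}^{u_2}\Xi_0\,du=\frac1{8\pi}\lim_{\Lambda\to\infty}\Big(\int_{D_{u_2}}-\int_{D_{u_1}}\Big)\Pi_\omega(2k-\pa_\omega\bar g)\,dS .
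\]
The remainders contribute $O(|u_1|^{-\beta}+u_2^{-\beta})$. Under radial projection, $\Theta_\omega\,dS$ becomes $\Theta_\omega(n)|\omega\cdot n|^{-1}dn$. The two disks become the caps $\omega\cdot n\le-c_2$ and $\omega\cdot n\ge c_1$, where $c_i=|u_i|(\Lambda^2+u_i^2)^{-1/2}$. As $\Lambda\to\infty$ we have $c_i\to0$ and $c_2/c_1\to u_2/|u_1|$. The formula follows from Theorem \ref{memory}.
\end{proof}

The great circle integral vanishes under the parity conditions of Regge and Teitelboim \cite{RT}, that is, when $\bar g^{(1)}$ is even and $k^{(2)}$ is odd. For the data (\ref{CKdata}) we have $\Theta_\omega=0$, and we recover $\M=\Mn$.

\section{Spacetimes with Prescribed Memory}
\label{inv}

For the data (\ref{CKdata}) the memory is electric and is bounded by a multiple of the radiated energy. We now show that in the class (\ref{adata}) it is subject to no restriction. In this section all tensor fields on $S^2$ are symmetric and trace-free. For a family $\Upsilon(u,\cdot)$ of such fields put
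\[
[\Upsilon]=\sum_{i+j\le32}\sup\,(1+|u|)^{a+i}|\pa_u^i\nabla^j\Upsilon| .
\]

\begin{The}\label{inverse}
(i) If $[\Upsilon]$ is small enough, there are data with $\|\D\|\les[\Upsilon]$ and $\Xi_0=\Upsilon$.

(ii) Let $\D$ be sufficiently small data whose memory exists, for instance the trivial data. Let $\M_*$ be any continuous tensor field on $S^2$. Then there are data arbitrarily close to $\D$ in $C^{30}_{-a}\times C^{29}_{-1-a}$ whose memory exists and equals $\M_*$.

(iii) For every smooth tensor field $M$ on $S^2$ there are data with $\bar g-\delta=O(r^{-1})$ and $k=O(r^{-2})$ whose memory exists and has the same magnetic part as $M$. If $M_{ij}(-\omega)=M_{ij}(\omega)$, one can take
\[
\bar g=\delta+\bar g^{(1)}+O(r^{-2}\log r),\qquad k=0,
\]
with $\bar g^{(1)}$ homogeneous of degree $-1$.
\end{The}

\begin{proof}
(i) Consider the superposition of plane waves
\[
p_{ij}(t,x)=-\frac1\pi\int_{S^2}\Upsilon_{ij}(t-\omega\cdot x,\omega)\,d\omega .
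\]
It solves $\Box p=0$ and is trace-free and divergence-free. A derivative of order $j$ at $t=0$ has the form $\int(\pa_u^jH)(-rz,\omega)\,dz\,d\vartheta$. Here $z=\omega\cdot n$, and $H$ is $\Upsilon$ times a polynomial in $\omega$. Let $r\ge1$ and use a smooth partition of unity in $z$. On $|z|\ge1/4$ the integrand is $O([\Upsilon]r^{-a-j})$. On $|z|\le1/2$ an integration by parts in $z$ replaces $\pa_u$ by $r^{-1}\pa_z$. Thus
\begin{equation}\label{pbound}
|\pa^jp(0,x)|\les[\Upsilon]\,r^{-j}\int_{-1}^1(1+r|z|)^{-a}dz\les[\Upsilon]\,r^{-a-j}\qquad(j\le31).
\end{equation}
For $r\le1$ these derivatives are $O([\Upsilon])$. With the variable $s=u+r(1-z)$, dominated convergence gives
\[
\tfrac12\,r\,\pa_tp(u+r,rn)=-\frac1{2\pi}\int_u^{u+2r}\!\!\int_0^{2\pi}(\pa_u\Upsilon)(s,\omega)\,d\vartheta\,ds\ \longrightarrow\ \Upsilon(u,n)\qquad(r\to\infty).
\]
By (\ref{radon}) applied to $\pa_tp$, the transform (\ref{Xi0}) of the pair $(p,\frac12\pa_tp)|_{t=0}$ is therefore $\Upsilon$.

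Given small data $\D=(\bar g,k)$, we look for a solution of the constraints of the form
\[
\bar g_{ij}+p_{ij}+\lambda\delta_{ij},\qquad k_{ij}+\tfrac12\pa_tp_{ij}+\pa_iX_j+\pa_jX_i-\tfrac12\pa_lX_l\,\delta_{ij},\qquad\lambda,X\in C^{30}_{-a}.
\]
At the trivial data, the derivative of the constraints with respect to $(\lambda,X)$ is $(-2\Delta\lambda,\Delta X)$. For $0<a<1$ the Laplacian is an isomorphism from $C^{30}_{-a}$ to $C^{28}_{-2-a}$. The implicit function theorem gives a unique small solution $\D[\Upsilon]$. It is Lipschitz in $\Upsilon$, and $\D[0]=\D$.

The corrections do not contribute to (\ref{Xi0}). Indeed $\Pi_\omega\delta=0$, and $\Pi_\omega\pa_\omega(\pa_iX_j+\pa_jX_i)$ consists of derivatives along the plane of $\pa_\omega X=O(r^{-1-a})$. Hence
\begin{equation}\label{add}
\Xi_0(\D[\Upsilon])=\Xi_0(\D)+\Upsilon .
\end{equation}
Taking $\D$ trivial proves (i).

(ii) Fix an even function $b\in C_c^\infty(\real)$ with $b\ge0$ and $\int b=1$. For smooth $M$ and $\Lambda\ge1$ put $\Upsilon_{M,\Lambda}=\Lambda^{-1}b(u/\Lambda)M$. Its integral over $u$ is $M$, while
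\[
[\Upsilon_{M,\Lambda}]\le C_M\Lambda^{a-1}\to0\qquad(\Lambda\to\infty).
\]
Let $\theta>0$ be small and $\D_0=\D$. We define $\Upsilon_j=\Upsilon_{M_j,\Lambda_j}$ and $\D_j=\D[\Upsilon_1+\dots+\Upsilon_j]$ inductively. First we choose a smooth $M_j$ with
\[
\|\M_*-\M(\D_{j-1})-M_j\|_{C^0}\le2^{-j}.
\]
Then, using Theorem \ref{news}(ii), we choose $\Lambda_j$ so large that
\[
[\Upsilon_j]\le2^{-j}\theta,\qquad\|\Mn(\D_j)-\Mn(\D_{j-1})\|_{C^0}\le2^{-j}.
\]
By (\ref{add}) and Theorem \ref{memory}, the memory of $\D_j$ exists and $\|\M(\D_j)-\M_*\|_{C^0}\le2^{1-j}$. In particular $\sum\|M_j\|_{C^0}<\infty$.

The data $\D_j$ converge to $\D_\infty=\D[\sum\Upsilon_j]$, which lies within $O(\theta)$ of $\D$. Since $|\int_{u_1}^{u_2}\Upsilon_j\,du|\le|M_j|$, the improper integral of $\sum\Upsilon_j$ converges uniformly to $\sum M_j$. By Theorems \ref{memory} and \ref{news}(ii),
\[
\M(\D_\infty)=\int_\real\Xi_0(\D)\,du+\sum_jM_j+\Mn(\D_\infty)=\lim_{j\to\infty}\M(\D_j)=\M_* .
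\]

(iii) Take $\D$ trivial and $\Upsilon=\Upsilon_{M,\Lambda}$ with $\Lambda$ large. The memory is $M+\Mn$, and $\Mn$ is electric. Since $b$ has compact support, the substitution $s=-rz$ and a Taylor expansion of $M$ at $z=0$ give
\[
p(0,x)=-\frac1{\pi r}\oint_{\omega\perp n}M\,d\vartheta+O(r^{-2}),\qquad\pa_tp(0,x)=O(r^{-2}),
\]
with the corresponding bounds on derivatives. The pair $(p,\frac12\pa_tp)$ solves the linearized constraints. So $\Delta\lambda$ and $\Delta X$ equal terms that are at least quadratic, and these are $O(r^{-2-2a})$. As $2+2a>3$, it follows that $\lambda,X\in C^{30}_{-1}$. Then $\Delta\lambda=O(r^{-4})$, and so $\lambda=c/r+O(r^{-2}\log r)$. If $M$ is even, then $p$ is even in $t$, and $\pa_tp=0$ at $t=0$. In that case $X=0$ solves the momentum constraint for every $\lambda$, and uniqueness gives $k=0$.
\end{proof}

In (ii) the tensor $\M_*$ need not be small. Starting from the trivial data, Theorem \ref{news}(i) shows that the radiated energy can be made as small as we wish.

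In (i) we may take $\Upsilon=c(1+u^2)^{-a/2}M$ with $M$ smooth and $c$ small. Theorem \ref{memory} gives
\[
\int_{-U}^U\Xi\,du=\frac{2c}{1-a}\,U^{1-a}M+O(1).
\]
So the growing memory described in \cite{B18,B22} is attained with every exponent in $(0,\frac12)$ and every smooth angular pattern of either parity. The exponent in Theorem \ref{news}(i) is therefore sharp.

In (iii) we may take $M={}^*\hat\nabla^2Y$, where $Y$ is a spherical harmonic of odd degree $l\ge3$. This field is even, so we obtain time-symmetric data with finite nonzero magnetic memory. It is stated in \cite{B18,B22} that magnetic memory is absent when the data consist of a metric term of degree $-1$ and faster decaying remainders. Our examples have this form, so that statement needs a further hypothesis. The examples are nonlinear counterparts of the incoming waves of \cite{MW}, an exception that is noted in \cite{B22}.

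\section{Limits of the Results}
\label{lim}

For $\Upsilon=(1+u^2)^{-1/4}M$ the linear wave $p$ has data that are $O(r^{-1/2})$ and radiates infinite energy. So one cannot expect (\ref{main}) to hold for $a\le1/2$. We have not treated the borderline class $o(r^{-1/2})$ of \cite{B10}. Our theorems concern small vacuum data on $\real^3$, and we have not optimized the number of derivatives or the rate in Theorem \ref{memory}. The matter fields discussed in \cite{BGY} would add to $\En$, and a recoiling black hole would add a further term to the ordinary memory. Neither case is covered here.

\begin{thebibliography}{99}
\bibitem{B10} L. Bieri. \emph{An extension of the stability theorem of the Minkowski space in general relativity.} J. Differential Geom. \textbf{86} (2010).
\bibitem{B18} L. Bieri. \emph{Answering the parity question for gravitational wave memory.} arXiv:1811.09907.
\bibitem{B22} L. Bieri. \emph{New structures in gravitational radiation.} Adv. Theor. Math. Phys. \textbf{26} (2022). arXiv:2010.07418.
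\bibitem{B23} L. Bieri. \emph{Radiation and asymptotics for spacetimes with non-isotropic mass.} arXiv:2304.00611.
\bibitem{BG} L. Bieri, D. Garfinkle. \emph{Perturbative and gauge invariant treatment of gravitational wave memory.} Phys. Rev. D \textbf{89} (2014), 084039.
\bibitem{BGIMW} L. Bieri, D. Garfinkle, J. Isenberg, D. Maxwell, J. Wheeler. \emph{Asymptotically Euclidean solutions of the constraint equations with prescribed asymptotics.} arXiv:2512.21274.
\bibitem{BGY} L. Bieri, D. Garfinkle, S.-T. Yau. \emph{Gravitational waves and their memory in general relativity.} arXiv:1505.05213.
\bibitem{Bl} L. Blanchet. \emph{Gravitational radiation from post-Newtonian sources and inspiralling compact binaries.} Living Rev. Relativ. \textbf{17} (2014), 2.
\bibitem{Chr} D. Christodoulou. \emph{Nonlinear nature of gravitation and gravitational-wave experiments.} Phys. Rev. Lett. \textbf{67} (1991), 1486--1489.
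\bibitem{CK} D. Christodoulou, S. Klainerman. \emph{The global nonlinear stability of the Minkowski space.} Princeton University Press (1993).
\bibitem{Fr} F. G. Friedlander. \emph{Radiation fields and hyperbolic scattering theory.} Math. Proc. Cambridge Philos. Soc. \textbf{88} (1980).
\bibitem{IP} A. D. Ionescu, B. Pausader. \emph{The Einstein-Klein-Gordon coupled system: global stability of the Minkowski solution.} arXiv:1911.10652.
\bibitem{KL} C. Kauffman, H. Lindblad. \emph{Global stability of Minkowski space for the Einstein-Maxwell-Klein-Gordon system in generalized wave coordinates.} Ann. Henri Poincar\'e \textbf{24} (2023).
\bibitem{LL} L. D. Landau, E. M. Lifshitz. \emph{The classical theory of fields.} 4th edition, Pergamon (1975).
\bibitem{LM} P. G. LeFloch, Y. Ma. \emph{Stability of Minkowski spacetime in wave coordinates with arbitrarily slow decay.} arXiv:2612.50780.
\bibitem{Li} H. Lindblad. \emph{On the asymptotic behavior of solutions to the Einstein vacuum equations in wave coordinates.} Comm. Math. Phys. \textbf{353} (2017).
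\bibitem{LR} H. Lindblad, I. Rodnianski. \emph{The global stability of Minkowski space-time in harmonic gauge.} Ann. of Math. \textbf{171} (2010), 1401--1477.
\bibitem{LS} H. Lindblad, V. Schlue. \emph{Scattering for wave equations with sources close to the lightcone and prescribed radiation fields.} arXiv:2303.10569.
\bibitem{LT} H. Lindblad, M. Taylor. \emph{Global stability of Minkowski space for the Einstein-Vlasov system in the harmonic gauge.} Arch. Ration. Mech. Anal. \textbf{235} (2020).
\bibitem{LOW} J. Luk, S.-J. Oh, C. Warnick. \emph{Stability of the Minkowski spacetime in Newman-Unti gauge.} arXiv:2606.31090.
\bibitem{MW} T. M\"adler, J. Winicour. \emph{The sky pattern of the linearized gravitational memory effect.} Class. Quantum Grav. \textbf{33} (2016), 175006.
\bibitem{RT} T. Regge, C. Teitelboim. \emph{Role of surface integrals in the Hamiltonian formulation of general relativity.} Ann. Physics \textbf{88} (1974).
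\bibitem{SW} G. Satishchandran, R. M. Wald. \emph{The asymptotic behavior of massless fields and the memory effect.} arXiv:1901.05942.
\bibitem{Sh} D. Shen. \emph{Global stability of Minkowski spacetime with minimal decay.} arXiv:2310.07483. \emph{Global stability of Minkowski spacetime with borderline decay.} arXiv:2611.36865.
\bibitem{Th} K. S. Thorne. Phys. Rev. D \textbf{45} (1992), 520.
\bibitem{WW} A. G. Wiseman, C. M. Will. Phys. Rev. D \textbf{44} (1991), R2945.
\bibitem{ZP} Ya. B. Zel'dovich, A. G. Polnarev. Sov. Astron. \textbf{18} (1974), 17.
\end{thebibliography}

\end{document}
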